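\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of Global Regularity\\ for the 2D Almost Resistive MHD Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Yuan and Zhao proved that the 2D MHD equations with Laplacian magnetic diffusion are globally regular when the velocity has a dissipation of logarithmic order. We give a short proof based on the $L^p$ norms of the vorticity. The Lorentz term costs a factor $p$, the dissipation supplies a damping of order $p^{1+\delta}$, and Moser's iteration bounds the vorticity. The two main steps of the original proof, the estimate of $\Delta b+b\cdot\nabla u$ and the nonlinear maximum principle, are not needed. The argument also allows rougher data and a weaker logarithm than the original theorem.
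\end{abstract}

\vspace{.2in}
\noindent{\bf Key words:}\quad MHD equations, logarithmic dissipation, global regularity, Moser iteration.

\section{Introduction}

The generalized magnetohydrodynamic equations for a velocity $u$, a magnetic field $b$ and a pressure $P$ on $\R^2\times(0,\infty)$ are
\begin{equation}\label{gmhd}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u+\nu(-\Delta)^{\alpha}u=-\nabla P+b\cdot\nabla b,\\
b_t+u\cdot\nabla b+(-\Delta)^{\beta}b=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0.
\end{array}\right.
\end{equation}
Smooth solutions of \eqref{gmhd} are global if $\nu=0$ and $\beta>1$ \cite{CWY,JZ}. They are also global if $\nu,\alpha>0$ and $\beta=1$, by a result of Fan et al.\ \cite{Fan} for which Yamazaki \cite{Ya} gave a second proof. In the resistive case $\nu=0$, $\beta=1$ there are a global $H^1$ bound \cite{CW,LZ} and several blow-up criteria \cite{Ag,WZZ,Zh}, but global regularity is not known.

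Yuan and Zhao \cite{YZ} approached the resistive case through the Cauchy problem
\begin{equation}\label{mhd}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u+\cL u=-\nabla P+b\cdot\nabla b,\\
b_t+u\cdot\nabla b-\Delta b=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{array}\right.
\end{equation}
in which $\cL$ is the weak dissipation of Constantin and Vicol \cite{CV},
\begin{equation}\label{L}
\cL f(x)=P.V.\int_{\R^2}\big(f(x)-f(x-y)\big)K(y)\dd y,\qquad K(y)=\frac1{|y|^2m(|y|)}.
\end{equation}
Our purpose is to give a simpler proof of their theorem. We assume that $m:(0,\infty)\to(0,\infty)$ is measurable, that
\begin{equation}\label{m1}
\int_{\R^2}\min\{1,|y|^2\}K(y)\dd y<\infty,
\end{equation}
so that \eqref{L} makes sense, and that for some $\varepsilon,C_0>0$ and $r_0\in(0,1)$
\begin{equation}\label{m2}
m(r)\leqslant C_0\,(-\log r)^{-\varepsilon},\qquad 0<r\leqslant r_0 .
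\end{equation}

\begin{theorem}\label{thm}
Suppose that \eqref{m1} and \eqref{m2} hold, and let $u_0,b_0\in H^\rho(\R^2)$ be divergence free, with $\rho>2$. On every interval $[0,T]$, problem \eqref{mhd} has exactly one solution $(u,b)\in C([0,T];H^\rho(\R^2))$, and this solution satisfies $b\in L^2(0,T;H^{\rho+1}(\R^2))$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{YZ} takes $\rho\geqslant4$. There $m$ is smooth, non-decreasing and doubling, satisfies $\int_0^1m(r)r^{-1}\dd r<\infty$, is comparable to $(-\log r)^{-1-\varepsilon_1}$ near $0$, and grows at least like $(\log r)^{1+\varepsilon_2}$ at infinity, with $\varepsilon_1,\varepsilon_2>0$. Every such $m$ satisfies \eqref{m1} and \eqref{m2}. In fact monotonicity and the integral condition already give \eqref{m2} with $\varepsilon=1$, because $m(r)\log(1/r)\leqslant\int_r^1m(s)s^{-1}\dd s$.
\end{remark}

\begin{remark}
The arXiv text of \cite{YZ} prints $b\in L^2(0,T;H^{\rho+2})$. The exponent must be read as $\rho+1$, since the assertion with $\rho+2$ is false. To see this, take $u_0=0$ and $b_0=\nabla^\perp a_0$ with $a_0\in H^{\rho+1}\setminus H^{\rho+2}$ radial. Then $b=e^{t\Delta}b_0$ has the form $g(|x|,t)x^\perp$, so $b\cdot\nabla b=-g^2x$ is a gradient and $(0,b)$ is the solution of \eqref{mhd}. By Plancherel's theorem $\int_0^T\|b\|_{H^{\rho+2}}^2\dd t$ is comparable to $\|b_0\|_{H^{\rho+1}}^2=\infty$.
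\end{remark}

The difficulty is to bound the vorticity $\omega$, which is forced by the term $b\cdot\nabla j$, where $j$ is the current. After a chain of $L^p$ estimates, the proof in \cite{YZ} derives a heat equation for $\Delta b+b\cdot\nabla u$ and estimates its eight source terms, one of which contains the pressure, in several norms. This reduces $b\cdot\nabla j$ to Riesz transforms of $\omega$ plus a bounded function. The Riesz transforms are then absorbed pointwise by the nonlinear maximum principle of \cite{CV}. The same auxiliary quantity is used for the resistive system in \cite{Ag,Zh}, and \cite{Zh} bounds it more briefly by differentiating the equation for $b$ in time. We know of no earlier proof of the theorem that avoids it.

Here both steps are replaced by one recursion. Maximal regularity for the heat equation bounds $b\cdot\nabla j$ in $L^p$ by $Cp\,(1+\sup_t\|\omega\|_{L^p})$. The part of $K$ on a single annulus damps $\|\omega\|_{L^p}$ at the faster rate $p^{1+\delta}$, down to the level $(1+Cp^{-\delta})\|\omega\|_{L^{p/2}}$. The product of these factors over $p=4,8,16,\dots$ converges.

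The individual tools are classical. Maximal regularity was applied to this system, for fixed $p$, in \cite{Fan}. The use of the linear growth in $p$ of Calder\'on--Zygmund constants goes back to Yudovich \cite{Yu}, and appears for resistive MHD in \cite{Zh}. The iteration is that of Moser \cite{Mo} and Alikakos \cite{Al}. For the gain of integrability produced by operators of logarithmic order in linear problems, see \cite{PLQR}.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $p'=p/(p-1)$ and $v^\perp=(-v_2,v_1)$. For functions on $S_T=\R^2\times(0,T)$ we put
\[
[f]_q=\sup_{0<t<T}\|f(t)\|_q .
\]
We often use that $\|f\|_q\leqslant\max\{\|f\|_{q_1},\|f\|_{q_2}\}$ for $q_1\leqslant q\leqslant q_2$.

We begin with two standard facts about the solution
\[
\cH f(t)=\int_0^te^{(t-s)\Delta}f(s)\dd s
\]
of the heat equation with source $f$ and zero initial value.

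\begin{lemma}\label{heat}
There is an absolute constant $C$ such that
\begin{align}
[\nabla\cH f]_q&\leqslant CT^{1/8}[f]_r &&\text{if } 1\leqslant r<q\leqslant\infty,\ \tfrac1r-\tfrac1q=\tfrac38,\label{h1}\\
\|\nabla^2\cH f\|_{L^p(S_T)}&\leqslant Cp\,\|f\|_{L^p(S_T)} &&\text{if } 4\leqslant p<\infty.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Young's inequality gives $\|\nabla e^{t\Delta}g\|_q\leqslant Ct^{-7/8}\|g\|_r$, and \eqref{h1} follows.

Estimate \eqref{h2} is maximal regularity; we recall where the constant comes from. On $\R^2\times\R$ the operator $\partial_i\partial_l(\partial_t-\Delta)^{-1}$ has a bounded symbol. Its kernel is smooth away from the origin and homogeneous of degree $-4$ under parabolic dilations. By the Calder\'on--Zygmund theorem \cite[Ch.~I, \S5]{St}, its adjoint is of weak type $(1,1)$. Marcinkiewicz interpolation with $L^2$ bounds the norm of the adjoint on $L^{p'}$ by $C/(p'-1)\leqslant Cp$ for $1<p'\leqslant4/3$. Duality gives \eqref{h2}.
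\end{proof}

By \eqref{m1}, $\cL$ is a Fourier multiplier with symbol
\[
0\leqslant\int_{\R^2}(1-\cos(y\cdot\xi))K(y)\dd y\leqslant C(1+|\xi|^2).
\]
Hence it maps $H^1$ to $H^{-1}$, and by Plancherel's theorem
\begin{equation}\label{form}
\langle\cL f,g\rangle=\frac12\iint\big(f(x)-f(x-y)\big)\big(g(x)-g(x-y)\big)K(y)\dd x\dd y
\end{equation}
for $f,g\in H^1$. The next lemma is the only place where \eqref{m2} is used.

\begin{lemma}\label{damp}
Let $\sigma\geqslant\sigma_0:=\max\{1,-\log r_0\}$ and $\lambda=2\pi\sigma^{1+\varepsilon}/C_0$. For $f\in H^1\cap L^\infty$ and $4\leqslant p<\infty$,
\[
\langle\cL f,|f|^{p-2}f\rangle\geqslant\lambda\|f\|_p^{p-1}\big(\|f\|_p-e^{4\sigma/p}\|f\|_{p/2}\big).
\]
\end{lemma}

\begin{proof}
Let $k(y)=(2\pi\sigma|y|^2)^{-1}$ for $e^{-2\sigma}<|y|<e^{-\sigma}$, and $k=0$ elsewhere. Then $\|k\|_1=1$ and $\|k\|_\infty\leqslant e^{4\sigma}$, so $\|k\|_{p'}\leqslant e^{4\sigma/p}$. By \eqref{m2} we have $K\geqslant\lambda k$. For $g=|f|^{p-2}f$ the product of the two differences in \eqref{form} is non-negative. We may therefore replace $K$ by $\lambda k$, which gives
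\[
\langle\cL f,g\rangle\geqslant\lambda\int_{\R^2}(f-k*f)\,g\dd x\geqslant\lambda\|f\|_p^{p-1}\big(\|f\|_p-\|k*f\|_p\big).
\]
Finally, $\|k*f\|_p\leqslant\|k\|_{p'}\|f\|_{p/2}$ by Young's inequality.
\end{proof}

As in \cite{YZ}, we rely on the usual local theory and on a criterion of Beale--Kato--Majda type \cite{BKM,CKS}.

\begin{lemma}\label{local}
For data as in Theorem \ref{thm}, problem \eqref{mhd} has a unique maximal solution $(u,b)\in C([0,T^*);H^\rho)$, and $b\in L^2(0,T;H^{\rho+1})$ for all $T<T^*$. If $T^*<\infty$, then $\|\omega\|_2+\|\omega\|_\infty+\|\nabla b\|_\infty$ is unbounded on $[0,T^*)$, where $\omega=\nabla^\perp\cdot u$.
\end{lemma}

\begin{proof}
The classical energy method (\cite[Ch.~4]{BCD}, \cite[Ch.~3]{MB}) applies unchanged, since $\cL$ and $-\Delta$ are non-negative Fourier multipliers. We recall its steps. Put $U=(u,b)$ and $J=(1-\Delta)^{\rho/2}$. In the $H^\rho$ energy identity the top-order nonlinear terms cancel. The commutator estimate \cite{KP}
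\[
\|J(v\cdot\nabla w)-v\cdot\nabla Jw\|_2\leqslant C\big(\|\nabla v\|_\infty\|w\|_{H^\rho}+\|v\|_{H^\rho}\|\nabla w\|_\infty\big)
\]
then gives, for the system truncated to frequencies $|\xi|\leqslant n$,
\begin{equation}\label{Hs}
\|U(t)\|_{H^\rho}^2+2\int_0^t\|\nabla b\|_{H^\rho}^2\dd s\leqslant\|U(0)\|_{H^\rho}^2\exp\Big(C\int_0^t\|\nabla U\|_\infty\dd s\Big).
\end{equation}
As $\rho>2$, the truncated solutions are bounded in $H^\rho$ for a time depending only on $\|U(0)\|_{H^\rho}$. The $L^2$ estimate for differences gives uniqueness, and convergence in $C_tH^{\rho'}$ for $\rho'<\rho$, so \eqref{Hs} passes to the limit. The same energy estimate on each dyadic frequency block gives continuity in $H^\rho$, as in \cite[Ch.~4]{BCD}.

Suppose that $T^*<\infty$ and the three norms in the statement are bounded. Insert in \eqref{Hs} the inequality \cite{BKM,KP}
\[
\|\nabla u\|_\infty\leqslant C\big(1+\|\omega\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^\rho})\big).
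\]
Then $X=\log(e+\|U\|_{H^\rho})$ satisfies $X(t)\leqslant X(0)+C\int_0^tX\dd s$. So $X$ is bounded and the solution extends beyond $T^*$, a contradiction.
\end{proof}

From now on we suppose that $T^*<\infty$ and take any $T<T^*$. Since $b(t)\in H^{\rho+1}$ for almost every $t$, we may shift the initial time and assume $b_0\in H^{\rho+1}$. With $j=\nabla^\perp\cdot b$ we then have
\[
\omega_0,\ \nabla b_0,\ \nabla j_0\in L^2\cap L^\infty .
\]
Constants may depend on the data, on $m$ and on $T^*$, but \emph{never on $T$ or $p$}.

Because $\nabla\cdot b=0$, we have $\nabla^\perp\cdot(b\cdot\nabla u)=\nabla\cdot(\omega b+u_2\partial_1b-u_1\partial_2b)$. The curl of \eqref{mhd} is therefore
\begin{align}
\omega_t+u\cdot\nabla\omega+\cL\omega&=b\cdot\nabla j,\label{w}\\
j_t-\Delta j&=\nabla\cdot(\omega b+Q),\label{j}
\end{align}
where $Q=u_2\partial_1b-u_1\partial_2b+(u\cdot\nabla b)^\perp$. We only need that $|Q|\leqslant C|u||\nabla b|$. Both $\omega$ and $j$ belong to $C([0,T];H^1\cap L^\infty)\cap C^1([0,T];H^{-1})$, which justifies the energy estimates below. The first of these is the $H^1$ bound of \cite{CW,LZ}.

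\begin{lemma}\label{H1}
We have $[u]_2+[b]_2+[\omega]_2+[j]_2\leqslant C$.
\end{lemma}

\begin{proof}
Testing \eqref{mhd} with $(u,b)$ bounds $[u]_2$, $[b]_2$ and $\int_0^T\|j\|_2^2\dd t$. Next test \eqref{w} with $\omega$ and \eqref{j} with $j$. The two terms $\pm\int\omega\, b\cdot\nabla j\dd x$ cancel. By the inequalities of Ladyzhenskaya and Young,
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|\omega\|_2^2+\|j\|_2^2\big)+\|\nabla j\|_2^2
&\leqslant C\|u\|_4\|\nabla b\|_4\|\nabla j\|_2\\
&\leqslant C\|\omega\|_2^{1/2}\|j\|_2^{1/2}\|\nabla j\|_2^{3/2}\\
&\leqslant\|\nabla j\|_2^2+C\|j\|_2^2\|\omega\|_2^2 .
\end{align*}
Gronwall's inequality gives the claim.
\end{proof}

\begin{lemma}\label{force}
We have $[\nabla b]_\infty\leqslant C(1+[\omega]_4)^{1/2}$, and there is a constant $C_1\geqslant1$ such that
\begin{equation}\label{F}
\|b\cdot\nabla j\|_{L^p(S_T)}\leqslant C_1\,p\,\big(1+[\omega]_p\big),\qquad 4\leqslant p<\infty .
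\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla b=e^{t\Delta}\nabla b_0+\nabla\cH F$ with $F=b\cdot\nabla u-u\cdot\nabla b$. By Lemma \ref{H1} and the embedding $H^1\subset L^8$,
\[
[F]_{8/5}\leqslant[b]_8[\nabla u]_2+[u]_8[\nabla b]_2\leqslant C.
\]
So \eqref{h1} gives $[\nabla b]_4\leqslant C$, and hence $[b]_\infty\leqslant C$. It follows that
\[
[F]_{8/3}\leqslant[b]_\infty[\nabla u]_{8/3}+[u]_8[\nabla b]_4\leqslant C\big(1+[\nabla u]_{8/3}\big).
\]
Now use \eqref{h1} again, the embedding $W^{1,8/3}\subset L^\infty$, and the bound $\|\nabla u\|_{8/3}\leqslant C\|\omega\|_{8/3}\leqslant C\|\omega\|_2^{1/2}\|\omega\|_4^{1/2}$. They give
\[
[\nabla b]_\infty+[u]_\infty\leqslant C\big(1+[\nabla u]_{8/3}\big)\leqslant C\big(1+[\omega]_4\big)^{1/2}.
\]
Thus $[Q]_\infty\leqslant C(1+[\omega]_4)\leqslant C(1+[\omega]_p)$, while $[Q]_2\leqslant C[u]_4[\nabla b]_4\leqslant C$. Therefore
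\[
[\omega b+Q]_p\leqslant C\big(1+[\omega]_p\big).
\]
By \eqref{j}, $\nabla j=e^{t\Delta}\nabla j_0+\nabla\nabla\cdot\cH(\omega b+Q)$. Since $T^{1/p}\leqslant1+T^*$ and $[b]_\infty\leqslant C$, estimate \eqref{h2} yields \eqref{F}.
\end{proof}

\section{The Proof of Theorem \ref{thm}}

We continue to suppose that $T<T^*<\infty$, and we show that $[\omega]_\infty\leqslant C$. For $p\geqslant2$ set
\[
Z_p=\max\big\{1,\ \|\omega_0\|_2,\ \|\omega_0\|_\infty,\ [\omega]_p\big\}.
\]
These numbers are finite because $T<T^*$, and $Z_2\leqslant C$ by Lemma \ref{H1}.

Let $p\geqslant4$, and let $\sigma$ and $\lambda$ be as in Lemma \ref{damp}. Test \eqref{w} with $|\omega|^{p-2}\omega$. The transport term vanishes, and Lemma \ref{damp} gives
\[
\frac{\mathrm d}{\mathrm dt}\|\omega\|_p+\lambda\|\omega\|_p\leqslant\lambda e^{4\sigma/p}Z_{p/2}+\|b\cdot\nabla j\|_p
\]
whenever $\|\omega\|_p\neq0$. Integrate, and apply H\"older's inequality in time to the last term:
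\[
\|\omega(t)\|_p\leqslant e^{-\lambda t}\|\omega_0\|_p+(1-e^{-\lambda t})\,e^{4\sigma/p}Z_{p/2}+\lambda^{-1/p'}\|b\cdot\nabla j\|_{L^p(S_T)} .
\]
Since $\|\omega_0\|_p\leqslant Z_{p/2}$, the first two terms add up to at most $e^{4\sigma/p}Z_{p/2}$. With \eqref{F} we obtain
\begin{equation}\label{rec}
Z_p\leqslant e^{4\sigma/p}Z_{p/2}+2C_1\,p\,\lambda^{-1/p'}Z_p .
\end{equation}

We now choose $\sigma$ so that both $\sigma/p$ and $p/\lambda$ decay like a power of $p$. Let $\delta=\varepsilon/(2+\varepsilon)\in(0,1)$, so that $(1-\delta)(1+\varepsilon)=1+\delta$. Take
\[
\sigma=Ap^{1-\delta},\qquad\text{so that}\qquad\lambda=\mu p^{1+\delta}\quad\text{with}\quad\mu=2\pi A^{1+\varepsilon}/C_0 .
\]
Here $A\geqslant\sigma_0$ is fixed, independently of $p$ and $T$, so large that $\mu^{3/4}\geqslant8C_1$. For $p\geqslant4$ we have $1/p'\geqslant3/4$ and $p^{(1+\delta)/p}\leqslant p^{2/p}\leqslant2$. Hence
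\[
2C_1\,p\,\lambda^{-1/p'}=2C_1\,\mu^{-1/p'}p^{(1+\delta)/p}\,p^{-\delta}\leqslant\tfrac12p^{-\delta}.
\]
Move the last term of \eqref{rec} to the left and use $(1-x/2)^{-1}\leqslant e^x$ for $0\leqslant x\leqslant1$. This gives
\begin{equation}\label{rec2}
Z_p\leqslant\exp\big((4A+1)p^{-\delta}\big)\,Z_{p/2},\qquad p\geqslant4 .
\end{equation}
Applying \eqref{rec2} with $p=4,8,\dots,2^n$, we find
\[
[\omega]_{2^n}\leqslant Z_2\exp\Big((4A+1)\sum_{i=2}^\infty2^{-i\delta}\Big)\leqslant C .
\]
Letting $n\to\infty$ gives $[\omega]_\infty\leqslant C$, and then $[\nabla b]_\infty\leqslant C$ by Lemma \ref{force}. These bounds and the bound on $[\omega]_2$ do not depend on $T<T^*$, which contradicts Lemma \ref{local}. Thus $T^*=\infty$, and Theorem \ref{thm} is proved. \qed

\begin{remark}
Beyond their theorem, Yuan and Zhao sketch an extension in which the integral condition on $m$ is replaced by $m(r)\to0$ as $r\to0$ \cite[Remarks 1.2 and 3.1]{YZ}. Theorem \ref{thm} proves this extension when $m$ decays at least like some negative power of $-\log r$. We do not claim it for arbitrarily slow decay, since the losses in \eqref{rec} must be summable over dyadic $p$.
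\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} L.~Ag\'elas, Beyond the BKM criterion for the 2D resistive magnetohydrodynamic equations, Anal. PDE 11 (2018) 899--918.

\bibitem{Al} N.~D.~Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, Comm. Partial Differential Equations 4 (1979) 827--868.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer (2011).

\bibitem{BKM} J.~T.~Beale, T.~Kato, A.~Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984) 61--66.

\bibitem{CKS} R.~E.~Caflisch, I.~Klapper, G.~Steele, Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD, Comm. Math. Phys. 184 (1997) 443--455.

\bibitem{CW} C.~Cao, J.~Wu, Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion, Adv. Math. 226 (2011) 1803--1822.

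\bibitem{CWY} C.~Cao, J.~Wu, B.~Yuan, The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion, SIAM J. Math. Anal. 46 (2014) 588--602.

\bibitem{CV} P.~Constantin, V.~Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, Geom. Funct. Anal. 22 (2012) 1289--1321.

\bibitem{Fan} J.~Fan, H.~Malaikah, S.~Monaquel, G.~Nakamura, Y.~Zhou, Global Cauchy problem of 2D generalized MHD equations, Monatsh. Math. 175 (2014) 127--131.

\bibitem{JZ} Q.~Jiu, J.~Zhao, Global regularity of 2D generalized MHD equations with magnetic diffusion, Z. Angew. Math. Phys. 66 (2015) 677--687.

\bibitem{KP} T.~Kato, G.~Ponce, Commutator estimates and the Euler and Navier--Stokes equations, Comm. Pure Appl. Math. 41 (1988) 891--907.

\bibitem{LZ} Z.~Lei, Y.~Zhou, BKM's criterion and global weak solutions for magnetohydrodynamics with zero viscosity, Discrete Contin. Dyn. Syst. 25 (2009) 575--583.

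\bibitem{MB} A.~Majda, A.~Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press (2002).

\bibitem{Mo} J.~Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, Comm. Pure Appl. Math. 13 (1960) 457--468.

\bibitem{PLQR} A.~de Pablo, D.~Lee, F.~Quir\'os, J.~Ruiz-Cases, Gradual smoothing: strong hypercontractivity and logarithmic Sobolev inequalities, arXiv:2602.19650.

\bibitem{St} E.~M.~Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press (1993).

\bibitem{WZZ} J.~Wu, J.~Zhao, D.~Zhou, Localized and non-localized non-blowup criteria for the 2D resistive MHD equations, J. Differential Equations 453 (2026) 113835.

\bibitem{Ya} K.~Yamazaki, Second proof of the global regularity of the two-dimensional MHD system with full diffusion and arbitrary weak dissipation, Methods Appl. Anal. 25 (2018) 73--96.

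\bibitem{YZ} B.~Yuan, J.~Zhao, Global regularity of 2D almost resistive MHD equations, Nonlinear Anal. Real World Appl. 41 (2018) 53--65; cited here from arXiv:1602.04549.

\bibitem{Yu} V.~I.~Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963) 1407--1456.

\bibitem{Zh} H.~Zhang, Angular concentration at vorticity maxima in two-dimensional resistive MHD, arXiv:2612.42614.

\end{thebibliography}

\end{document}
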